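\documentclass[aps,nofootinbib,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\slc}{SL(2,\mathbb C)}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{\Large Lorentz-invariant states of loop quantum gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Loop gravity has a Lorentz-covariant description in which a state depends on $\slc$ holonomies and on a time normal at each node. We show that the normals can be integrated out with no loss of information. On any graph whose nodes are at least trivalent, the $SU(2)$ Hilbert space is unitarily equivalent to a space of locally Lorentz-\emph{invariant} distributions of the holonomies alone, with a positive invariant scalar product. The main step is a proof that the Lorentzian EPRL map is injective for all spins, all valences $N\ge3$ and all values of the Barbero-Immirzi parameter. We also bound its Gram operator between $cW^{-3/2}$ and $CW^{-1}$, where $W=\sum_a(j_a+1)$, for all spins and all intertwiners of a given valence. Both exponents are optimal, and for $N\ge4$ we find the sharp asymptotic constant in the lower bound. Spinfoam amplitudes can therefore be written in a form that is Lorentz invariant on the boundary as well as in the bulk.
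\end{abstract}

\maketitle

\section{Introduction}

Loop quantum gravity (LQG) uses $SU(2)$ spin networks to quantize a theory with local Lorentz symmetry. Building on projected spin networks \cite{Livine,AL,DL}, Rovelli and Speziale showed how to display this symmetry \cite{RS}. Every spin network extends to a function of $\slc$ holonomies and of one unit timelike normal per node. These functions form a space $\cal K$ isomorphic to the $SU(2)$ state space. The spinfoam amplitudes belong to $\cal K$, and are invariant in the bulk and covariant on the boundary.

Two traces of the time gauge survive. A state in $\cal K$ is invariant only if its normals are transformed together with the holonomies, and its scalar product is an integral over the $SU(2)$ subgroups that the normals select. Can the normals be removed? Is there a positive scalar product that makes no use of them?

The natural step is to integrate over the normals. At a single node this is the EPRL map from $SU(2)$ intertwiners to $\slc$ intertwiners \cite{EPRL,Barrett}. The integral oscillates, and it might annihilate some states, which would then drop out of the spinfoam vertex amplitudes. Kami\'nski, Kisielowski and Lewandowski raised this problem and solved it in Euclidean signature, by an induction on finite-dimensional recouplings \cite{KKL1,KKL2,KKL3}. There the map is injective unless its target is trivial, which does happen for some spins. In Lorentzian signature the integral is known to converge \cite{Kaminski}. The Gram operator $T$ of the map is known in closed form for three legs and has been studied numerically for four \cite{Boosting}. It has also been studied by saddle point methods, when all the spins are rescaled together \cite{Puchta,DFMS}. We know of no proof of Lorentzian injectivity for general valence, and of no bound on $T^{-1}$ valid for all spins.

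Here we provide both. The Lorentzian EPRL map has no kernel (Theorem 1), and $T$ obeys optimal power-law bounds (Theorem 2). It follows that the $SU(2)$ Hilbert space is equivalent to a Hilbert space $\hat{\cal K}$ of Lorentz-invariant states without normals (Theorem 3). Theorem 2 also corrects the statement in \cite{Puchta} that $T$ is a multiple of the identity at leading order. The value found there is the bottom of the spectrum.

Our starting point is that an $SU(2)$-invariant holomorphic polynomial is automatically $\slc$-invariant. Freidel, Krasnov and Livine used this fact to write the $SU(2)$ scalar product of intertwiners in terms of a bulk-to-boundary $N$-point function of hyperbolic space \cite{FKL}. We apply their idea to the principal series, where the weights are complex and cancellations must be controlled. The scalar product we use is the standard one of group averaging \cite{ALMMT}.

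\section{The EPRL map}

Let $p(j)$ be any real function of the spin, called the degree in \cite{RS}. The principal series representation $(p,j)$ acts by $(U(g)f)(z)=f(g^{-1}z)$ on functions of a spinor $z\in\C^2$ such that $f(\lambda z)=\lambda^{j-1+ip}\bar\lambda^{-j-1+ip}f(z)$. The norm is the $L_2$ norm on unit spinors, with $dz$ the normalized area of the sphere of unit vectors $\vec e=z^\dagger\vec\sigma z$. The representation contains each of the spins $j,j+1,\dots$ once, and is equivalent to its complex conjugate \cite{Ruhl}. We realize spin $j$ on the holomorphic homogeneous polynomials $P$ of degree $2j$, with the same norm. The isometry onto the lowest spin of $(p(j),j)$ is
\be
(YP)(z)=|z|^{-2\Delta}P(z),\qquad \Delta=w-ip(j),\qquad w=j+1 .
\ee

A normal $x\in\mathbb H^3$ is a positive matrix $X=(gg^\dagger)^{-1}$. We write $x(z)=z^\dagger Xz=|g^{-1}z|^2$. For a unit spinor, in polar coordinates on $\mathbb H^3$,
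\be
x(z)=\cosh r+\hat r\cdot\vec e\,\sinh r .
\ee
The Haar measure is $dg=dx\,du$, where $dx=\sinh^2\!r\,dr\,d\Omega$ and $du$ is normalized on $SU(2)$.\footnote{This is $(4\pi)^2$ times the measure used in \cite{Ruhl,Puchta,Boosting}.} Averaging over either $\hat r$ or $\vec e$ gives
\be\label{avg}
\big\langle x(z)^{-\omega}\big\rangle=\frac{\sinh(\omega-1)r}{(\omega-1)\sinh r},
\ee
which is $r/\sinh r$ for $\omega=1$.

Consider a node with $N\ge3$ legs. An intertwiner is an $SU(2)$-invariant polynomial $P(z_1,\dots,z_N)$ of degree $2j_a$ in $z_a$. We assume that nonzero ones exist. Then $W=\sum_a w_a$ satisfies
\be\label{tri}
W-2w_a\ge N-2\ge1
\ee
by the triangle inequalities. With $U$ and $Y$ acting on all the legs, the EPRL map and its Gram operator are
\be
\eta P=\int dg\ U(g)YP,\qquad T=\int dg\ Y^\dagger U(g)Y .
\ee
On unit spinors $|U(g)YP|\le\|P\|_\infty\prod_a x(z_a)^{-1}$. Hence \eqref{avg} gives
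\be\label{L1}
\int dg\,\|U(g)YP\|_{L_1}\le b_N\|P\|_\infty,\qquad b_N=\int dx\,\Big(\frac r{\sinh r}\Big)^{N}<\infty,
\ee
so $\eta P$ is an integrable, $\slc$-invariant function. Note also that $\|P\|_\infty\le\|P\|\prod_a\sqrt{2j_a+1}$.

The function $g\mapsto P(g^{-1}z)$ is holomorphic, and constant on the real form $SU(2)$. It is therefore constant on $\slc$, and the polynomial comes out of the integral:
\be\label{fact}
\eta P=P\,D,\qquad D(z)=\int dx\,\prod_a x(z_a)^{-\Delta_a}.
\ee
The single function $D$ carries all the dependence on the degree. We shall also need
\be
F(x)=\sum_a w_a\log x(z_a),\qquad M(z)=\int dx\ e^{-2F(x)},\qquad \rho(z)=\frac{|D(z)|^2}{M(z)} .
\ee
The function $M$ is the kernel of \cite{FKL}. The ratio $\rho$ is unchanged by rescalings of the spinors and by $\slc$.

\section{Injectivity}

By \eqref{fact}, the kernel of $\eta$ is controlled by $D$.

\begin{lemma}
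Let $\Delta_1,\dots,\Delta_N$, $N\ge3$, be complex numbers whose real parts satisfy $w_a\ge1$ and $2w_a<W$. Then $D$ converges absolutely and is continuous on the set of configurations where each point of the sphere carries a total weight less than $W/2$. It does not vanish identically there, except possibly when $N=4$ and all $w_a=1$.
\end{lemma}

\emph{Proof.} Fix such a configuration, enclose its distinct points in small disjoint closed caps, and let the $\vec e_a$ vary in the caps. For each direction $\hat r$ we have $x(z_a)\ge ce^r$ for all $a$, except for those in at most one cap. Let this cap have weight $\omega$. By H\"older's inequality and \eqref{avg}, the angular integral of the product of its factors is at most $C(1+r)e^{(\omega-2)r}$. Its contribution to the radial integrand is then at most $C(1+r)e^{(2\omega-W)r}$. This gives locally uniform convergence, and continuity.

For $N=3$ the integral is known \cite{FMMR}. With $\Sigma=\frac12\sum_a\Delta_a$,
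\be\label{three}
D=\frac\pi2\,\Gamma(\Sigma-1)\prod_{(abc)}\frac{\Gamma(\Sigma-\Delta_a)}{\Gamma(\Delta_a)}\,|\det(z_b,z_c)|^{-2(\Sigma-\Delta_a)},
\ee
where the product is over cyclic permutations. The formula extends from real to complex $\Delta_a$ by analyticity, and it is nonzero.

Let $N\ge4$. Suppose that the two smallest weights add up to less than $W/2$, and set the two corresponding spinors equal. Then $D$ becomes the $(N-1)$-point function in which the two exponents are added. This has a weight at least $2$, so it is not the exceptional case, and it is not identically zero by induction.

The only case left is $N=4$ with all weights equal to some $w>1$. Take $z_1=(1,0)$ and $z_4=(\zeta,1)$. Then $x(z_4)=x(z_1)|\zeta-\zeta_0|^2+1/x(z_1)$, where $\zeta_0$ depends only on $x$, so that
\be
\int d^2\zeta\ x(z_4)^{-\Delta_4}=\frac{\pi}{\Delta_4-1}\,x(z_1)^{\Delta_4-2}.
\ee
Thus $\int d^2\zeta\,D$ is a nonzero multiple of the three-point function with exponents $(\Delta_1+2-\Delta_4,\Delta_2,\Delta_3)$. Their real parts $(2,w,w)$ satisfy the hypotheses. The double integral therefore converges absolutely, and it is nonzero by \eqref{three}. \done

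Call a function $\chi\ge0$ on $(S^2)^N$ a gauge fixing if $\int dg\,\chi(g^{-1}z)=1$ almost everywhere.

\begin{theorem}
Let $N\ge3$, and let the spins and the degree be arbitrary. For every gauge fixing $\chi$,
\be\label{gram}
\langle P',TP\rangle=\int dz\ \chi\ \overline{\eta P'}\,\eta P=\int dz\ \rho\ \overline{P'}P .
\ee
The operator $T$ is strictly positive on intertwiners, and $\eta$ is injective.
\end{theorem}

\emph{Proof.} By \eqref{L1}, $\langle P',TP\rangle=\int dz\,\overline{YP'}\,\eta P$ converges absolutely. Insert $1=\int dg\,\chi(g^{-1}z)$ and change variables $z\to gz$. Since $\eta P$ and the scalar product are invariant, $g$ now acts only on $YP'$, and its integral gives $\eta P'$. This is the first equality.

Regard $M$ as a function on $(S^2)^N$ by evaluating it on unit spinors. Its value at the configuration $g^{-1}z$ is $e^{2F(x)}M(z)$. Hence $\chi=1/M$ is a gauge fixing, and \eqref{fact} gives the second equality.

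By \eqref{tri} and Lemma 1, $\rho>0$ on a nonempty open set. A nonzero polynomial cannot vanish on such a set, so $\langle P,TP\rangle>0$. In the exceptional case of the lemma the four spins are zero, and \eqref{avg} gives directly $T=\int dx\,[\sin(pr)/(p\sinh r)]^4>0$, with $p=p(0)$. Finally, $\eta P=0$ implies $\langle P,TP\rangle=0$, hence $P=0$. \done

The middle expression in \eqref{gram} is a positive scalar product of Lorentz-invariant tensors, and no normal enters it.\footnote{As a check of normalizations, for $N=3$ the function $\rho$ is constant and is given by \eqref{three}. For vanishing spins and $p=0$ it equals $\pi^5/2$, which agrees with $b_3=4\pi\int_0^\infty r^3dr/\sinh r$.}

\section{Bounds for all spins}

From now on the degree satisfies
\be\label{deg}
\sup_j|p(j)-\gamma j|<\infty
\ee
for a real Barbero-Immirzi parameter $\gamma$. This covers both $p=\gamma j$ and $p=\gamma(j+1)$, the two choices discussed in \cite{RS}.

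\begin{theorem}
For each $N\ge3$ there are constants $c,C>0$, depending only on $N$ and the degree, such that on every $N$-valent intertwiner space
\be\label{bounds}
c\,W^{-3/2}\le T\le C\,W^{-1}.
\ee
Neither exponent can be improved. If $N\ge4$, and $\lambda(W)$ is the least eigenvalue of $T$ over all spins of total weight $W$, then
\be\label{sharp}
\liminf_{W\to\infty}\ W^{3/2}\lambda(W)=\Big(\frac{6\pi}{1+\gamma^2}\Big)^{3/2}.
\ee
\end{theorem}

No assumption is made on the ratios of the spins. The proof takes this section and the next two.

Let $\|P\|=1$, and let $\E$ be the expectation in the probability measure $|P|^2dz$. Then $\langle P,TP\rangle=\E[D]=\E[\rho]$. We label the legs so that $w_1$ is the largest weight, so $w_1\ge W/N$.

Expand $P=\sum_m P_m|m_1\dots m_N\rangle$ in the magnetic basis, which consists of monomials, and integrate out the azimuths. The joint law of the polar angles $\theta_a$ is a mixture with weights $|P_m|^2$. Given $m$, the variables $\cos^2(\theta_a/2)$ are independent, with beta distributions of parameters $(w_a+m_a,w_a-m_a)$. Put $q_a=w_a-|m_a|\in\{1,2,\dots\}$. For one leg, given $m$,
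\be\label{beta}
\E[w\cos\theta]=m,\qquad {\rm Var}[w\cos\theta]=\frac{w^2-m^2}{2w+1}\le q,\qquad \E\big[(w\sin^2\theta)^{-\beta}\big]\le C_\beta\,q^{-\beta}.
\ee
The last inequality holds for $\beta>0$ and $q\ge\beta+\frac14$. Indeed, its left side is $(4w)^{-\beta}B(w+m-\beta,w-m-\beta)/B(w+m,w-m)$, and $\Gamma(y-\beta)/\Gamma(y)$ is comparable to $y^{-\beta}$ for $y\ge\beta+\frac14$.

\medskip
\emph{Upper bound.} We have $|D|\le D_0=\int dx\,e^{-F}$, which is the function $D$ for the degree $p=0$. For that degree $\E[e^{-F(x)}]=\langle YP,U(g)YP\rangle$, and this depends only on $r$. Take $g$ to be a boost along the third axis, and use unitarity to move half of it onto the left vector. Each leg then contributes the power $-w_a$ of $\cosh^2\frac r2-\cos^2\theta_a\sinh^2\frac r2$. With $\tau=\sinh\frac r2$ we get
\be\label{mid}
\E[D_0]=32\pi\int_0^\infty d\tau\,\tau^2\sqrt{1+\tau^2}\ \,\E\prod_a(1+\tau^2\sin^2\theta_a)^{-w_a}.
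\ee
Since $(1+y)^w\ge1+wy$, the expectation of factor $a$, given $m$, is at most $\min\{1,C_\beta(\tau^2q_a)^{-\beta}\}$. Using $\beta=3/4$ on three legs shows that the integral, given $m$, is bounded by a constant. If $q_1\ge3$ we may use $\beta=2$ on the first leg instead, and the integral is at most
\be
C\int_0^\infty d\tau\,\tau^2\min\{1,(\tau^2q_1)^{-2}\}=C'q_1^{-3/2}.
\ee
Because $P$ is invariant, $m_1$ is uniformly distributed on its $2j_1+1\ge W/N$ values. The series $\sum q^{-3/2}$ converges, so $T\le C/W$.

\medskip
\emph{Reduction of the lower bound.} Take any sequence of spins with $W\to\infty$, and of unit intertwiners. We suppress the index of the sequence. Both $\rho$ and the measure are rotation invariant, so we may fix $z_1=(1,0)$. The other spinors are then distributed according to the unit vector $\phi=P((1,0),z_2,\dots,z_N)$. Its components $\phi_m$ satisfy $\sum_{a\ge2}m_a=-j_1$, and the description above of the polar angles applies to it.

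Let $q(m)=\max_{a\ge2}q_a$. At most $(2q_0)^{N-1}$ values of $m$ have $q(m)\le q_0$. Therefore one of the following holds.
\begin{itemize}
\item[(A)] $q(m)\to\infty$ in probability, for the weights $|\phi_m|^2$.
\item[(B)] Along a subsequence we can select $m$ with $q(m)$ bounded and $|\phi_m|$ bounded away from zero.
\end{itemize}
We show below that in case (A) the lower limit of $W^{3/2}\E[\rho]$ is at least the right side of \eqref{sharp}. In case (B) we show that $W^{3/2}\E[\rho]\to\infty$ along a subsequence. Applied to a sequence that realizes the lower limit in \eqref{sharp}, these facts prove the inequality $\ge$ there, for every $N\ge3$. Only finitely many spin assignments have $W$ below a given value, and Theorem 1 applies to each of them. The lower bound in \eqref{bounds} follows.

\section{Generic configurations}

Put $s=1-i\gamma$. For a configuration of unit spinors define
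\be
\vec G=\sum_a w_a\vec e_a,\qquad H=\sum_a w_a\,(1-\vec e_a\vec e_a^{\,T}),\qquad c_\gamma=\Big(\frac{4\pi}{1+\gamma^2}\Big)^{3/2}.
\ee
The vector $\vec G$ is the closure defect. Let $h$ be the least eigenvalue of $H$.

\begin{lemma}
Along any sequence of spins and configurations such that $h\to\infty$ and $\vec G\cdot H^{-1}\vec G$ is bounded, $\rho\sqrt{\det H}\to c_\gamma$.
\end{lemma}

\emph{Proof.} Along a geodesic, $\ell=\log x(z)$ satisfies $|\ell'|\le1$ and $\ell''=1-\ell'^2$. So $\ell$ is convex and $|\ell'''|\le2\ell''$. In normal coordinates $\vec r=r\hat r$ this gives
\be
F=\vec G\cdot\vec r+\tfrac12e^{2\vartheta r}\,\vec r\cdot H\vec r,\qquad|\vartheta|\le1 .
\ee
Set $\vec r=H^{-1/2}\vec y$, so that $r\le|\vec y|/\sqrt h$. It suffices to treat subsequences along which $H^{-1/2}\vec G$ has a limit $\vec k$. Then $F\to\vec k\cdot\vec y+|\vec y|^2/2$ locally uniformly. By convexity along rays, $F\ge|\vec y|$ outside a fixed ball, for all late terms of the sequence. The volume factor $(\sinh r/r)^2$ tends to $1$ and is at most $e^{2|\vec y|/\sqrt h}$. By \eqref{deg}, $\sum_a\Delta_a\log x(z_a)-sF$ is imaginary and of order $r$. Dominated convergence now gives
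\be
\sqrt{\det H}\,D\to(2\pi/s)^{3/2}e^{s|\vec k|^2/2},\qquad\sqrt{\det H}\,M\to\pi^{3/2}e^{|\vec k|^2}.
\ee
The dependence on $\vec k$ cancels in $|D|^2/M$, which leaves $c_\gamma$. \done

\emph{Case (A).} We verify the hypotheses of Lemma 2 in probability. Before $z_1$ is fixed, \eqref{beta} and rotation invariance give $\E[w_aw_b\,\vec e_a\cdot\vec e_b]=\langle P,\vec L_a\cdot\vec L_b\,P\rangle$ for $a\ne b$. Since $\sum_a\vec L_aP=0$,
\be\label{closure}
\E|\vec G|^2=\sum_a w_a^2-\sum_a j_a(j_a+1)=W .
\ee
Now fix $z_1=(1,0)$ and condition on $m$. By \eqref{beta}, $G_3$ has mean $1$ and variance at most $Nq(m)$. Also $H_{33}=\sum_a w_a\sin^2\theta_a$ satisfies $\E[(q(m)/H_{33})^{3/4}]\le C$. In case (A), therefore, $H_{33}\to\infty$ in probability and $G_3^2/H_{33}$ is bounded in probability.

Split a vector $\vec r$ into $r_3$ and $\vec r_\perp$. The first leg gives $W|\vec r_\perp|^2\le N\,\vec r\cdot H\vec r$. Since $H\le W$, the triangle inequality gives $\sqrt{H_{33}}\,|r_3|\le|H^{1/2}\vec r|+\sqrt W|\vec r_\perp|$. Hence $H\ge c\,{\rm diag}(W,W,H_{33})$, with $c$ depending only on $N$. Thus
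\be
h\ge cH_{33},\qquad \vec G\cdot H^{-1}\vec G\le c^{-1}\big(|\vec G|^2/W+G_3^2/H_{33}\big).
\ee
Lemma 2 now implies $\rho\sqrt{\det H}\to c_\gamma$ in probability. The trace of $H$ is $2W$, so $\det H\le(2W/3)^3$. As $\rho\ge0$, we conclude that
\be
\liminf W^{3/2}\,\E[\rho]\ge(3/2)^{3/2}c_\gamma=\Big(\frac{6\pi}{1+\gamma^2}\Big)^{3/2}.
\ee

\emph{Sharpness.} Fix positive integers $\bar\jmath_a$ and unit spinors $\xi_a$ whose vectors $\vec e^{\,*}_a$ are not collinear and satisfy $\sum_a\bar\jmath_a\vec e^{\,*}_a=0$. For integer $k\to\infty$ take the spins $k\bar\jmath_a$ and the normalized coherent intertwiner
\be
P\propto\int_{SU(2)}du\,\prod_a\langle u\xi_a,z_a\rangle^{2k\bar\jmath_a}.
\ee
The norm of the right side decays as a power of $k$ \cite{LS}. Consequently $|P|^2$ is uniformly exponentially small outside any fixed rotation-invariant neighborhood $\cal U$ of the configuration $(\vec e^{\,*}_a)$. Let $H_*$ be the value of $H$ at that configuration. By \eqref{closure} and Lemma 2, $\rho\sqrt{\det H_*}\to c_\gamma$ in probability. In the same way $\rho_0=D_0^2/M$ satisfies $\rho_0\sqrt{\det H_*}\to(4\pi)^{3/2}$ in probability.

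To pass to expectations, we estimate $\E[\rho_0]=\E[D_0]$ from \eqref{mid}. The complement of $\cal U$ contributes at most $b_N$ times an exponentially small factor. On $\cal U$, concavity of the logarithm bounds the product in \eqref{mid} by $(1+\tau^2)^{-H_{33}}$. The $\tau$ integral is then at most $(1+o(1))(4\pi/H_{33})^{3/2}$. The average of $H_{33}^{-3/2}$ over rotations is $(\det H)^{-1/2}$. Shrinking $\cal U$, we find $\limsup\E[\rho_0]\sqrt{\det H_*}\le(4\pi)^{3/2}$.

The nonnegative variables $\rho_0\sqrt{\det H_*}$ thus converge in $L_1$, and are uniformly integrable. So are the smaller variables $\rho\sqrt{\det H_*}$. It follows that
\be\label{coh}
\langle P,TP\rangle=\frac{c_\gamma}{\sqrt{\det H_*}}\,(1+o(1)).
\ee
This shows that the exponent $-3/2$ is attained for every $N\ge3$. For $N\ge4$ use the four normals of a regular tetrahedron. Put one leg with $\bar\jmath_a=N-3$ along each of three of them, and $N-3$ legs with $\bar\jmath_a=1$ along the fourth. Then $H_*/W\to\frac23$ times the identity, and \eqref{coh} gives equality in \eqref{sharp}.

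The power law for coherent states was already known from the saddle point analysis of \cite{DFMS}. Equation \eqref{coh} shows that its coefficient depends on the shape. For four equal spins, coplanar normals at right angles give $\sqrt{32/27}$ times the value of the regular tetrahedron. So $T$ is not asymptotically a multiple of the identity. The calculation in \cite{Puchta} replaces each $m_a^2$ by its mean before the Gaussian integration, and obtains the value \eqref{sharp} for all states.

\section{Collinear configurations}

In case (B) a finite part of the probability sits on configurations in which the large spins are nearly collinear. The integral along their axis is not Gaussian, and cancellations have to be excluded by a different argument.

\begin{lemma}
In case (B), $W\,\E[\rho]$ is bounded away from zero along a subsequence.
\end{lemma}

\emph{Proof.} We pass to subsequences freely. Each spin is either constant or tends to infinity. Let $S$ be the set of legs of constant spin, and let $W_S$ be its total weight. On $S$ the selected $m_a$ are constant. On the other legs the $q_a$ and the signs of the $m_a$ are constant, and the signs split these legs into two sets $A_\pm$. The first leg has $m_1=j_1$ and belongs to $A_+$. Since $\sum_a m_a=0$, the difference
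\be
\kappa=\sum_{A_+}w_a-\sum_{A_-}w_a
\ee
is constant. By \eqref{deg} we may assume that $\sum_{A_+}\Delta_a-\sum_{A_-}\Delta_a\to\nu$, with $\re\nu=\kappa$. We may also assume that $w_a/W\to\lambda_a$. The $\lambda_a$ add up to $1/2$ on each of $A_\pm$, and $\lambda_1\ge1/N$. Label the legs so that $2\in A_-$ and $\lambda_2>0$. From \eqref{tri},
\be\label{slopes}
W_S-\kappa\ge1\ \text{ if }A_+=\{1\},\qquad W_S+\kappa\ge1\ \text{ if }A_-=\{2\}.
\ee

\emph{The limiting state.} Use the coordinates $z_a=(1,u_a/\sqrt{w_a})$ for $a\in A_+\cup S$, with $u_1=0$, and $z_a=(u_a/\sqrt{w_a},1)$ for $a\in A_-$. The probability measure becomes
\be
|f(u)|^2\prod_{a\ge2}\Big(1+\frac{|u_a|^2}{w_a}\Big)^{-2w_a}\frac{d^2u_a}\pi,\qquad f=\phi\,\prod_{a\ge2}w_a^{-1/2}.
\ee
The polynomial $f$ obeys $|f|^2\le2^Ne^{2|u|^2}$, by the Cauchy-Schwarz inequality. The selected component $\phi_m$ multiplies a fixed monomial $\prod_a u_a^{l_a}$. Its coefficient in $f$ is $\phi_m\prod_a[(2j_a+1)\binom{2j_a}{l_a}w_a^{-l_a-1}]^{1/2}$, which stays away from zero. By Montel's theorem, a subsequence of $f$ converges to an entire function that is not identically zero. The densities therefore converge pointwise to a function that is positive almost everywhere. By Fatou's lemma, it is enough to show that $W\rho$ has a positive limit on a nonempty open set of $u$.

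Apply the upper triangular unipotent matrix that sends $z_2$ to $(0,1)$. It leaves $\rho$ and $z_1$ unchanged. Up to $o(1)$, it replaces $u_a$ by $u_a-\sqrt{\lambda_a/\lambda_2}\,u_2$ on $A_-$ and leaves the other coordinates unchanged. This is a linear surjection onto $\{u_2=0\}$. So we need only treat convergent sequences of coordinates with $u_1=u_2=0$. We take the limits of $u_3,\dots,u_N$ to be nonzero.

\emph{The limiting integral.} Parametrize $\mathbb H^3$ by
\be
X=\begin{pmatrix}e^tR&\bar\zeta\\ \zeta&e^{-t}R\end{pmatrix},\qquad R=\sqrt{1+|\zeta|^2},\qquad\zeta=\frac v{\sqrt W},\qquad dx=\frac{dt\,d^2v}W .
\ee
Define $V_\pm=\sum_{A_\pm}|u_a|^2$, $U_+=\sum_{A_+}\sqrt{\lambda_a}\,u_a$ and $U_-=\sum_{A_-}\sqrt{\lambda_a}\,\bar u_a$. Expanding the logarithms on $A_\pm$ to first order gives, locally uniformly in $(t,v)$,
\begin{align}
\sum_a\Delta_a\log x(z_a)&\to s\,\Phi+\nu t+\sum_{a\in S}\Delta_a\log\Big(e^t+e^{-t}\frac{|u_a|^2}{w_a}\Big),\label{lim}\\
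\Phi&=\tfrac12|v|^2+2\re\big[\bar v\,(e^{-t}U_++e^tU_-)\big]+e^{-2t}V_++e^{2t}V_- .\nonumber
\end{align}
The real part of \eqref{lim} is the limit $F_\infty$ of $F$. Let $2\epsilon=\min(\lambda_1,\lambda_2)$. Since $u_1=u_2=0$, the Cauchy-Schwarz inequality gives
\be\label{cs}
|U_\pm|^2\le(\tfrac12-2\epsilon)V_\pm .
\ee

To dominate the integrand, note that $x(z_1)x(z_2)=1+|v|^2/W$. The function
\be
F'=F-\epsilon W\log(1+|v|^2/W)
\ee
is eventually a positive combination of the $\log x(z_a)$, so it is convex along geodesics. Its limit is $F_\infty-\epsilon|v|^2$. Complete the square in $v$. By \eqref{cs}, the remaining coefficient of $e^{-2t}$ is positive unless $A_+=\{1\}$. In that case $U_+=V_+=0$, and the terms linear and logarithmic in \eqref{lim} have a real part that grows like $(W_S-\kappa)|t|$ as $t\to-\infty$. This slope is positive by \eqref{slopes}. The same reasoning applies as $t\to+\infty$. So the limit of $F'$ tends to $+\infty$ as $(t,v)\to\infty$.

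Hence there is a box $|t|\le t_0$, $|v|\le v_0$ on whose boundary $F'\ge F'(0)+1$, for all late terms of the sequence. The box eventually lies within hyperbolic distance $t_0+1$ of the origin, and the distance of $(t,v)$ from the origin is at least $|t|$. Convexity along geodesics from the origin then gives $F'\ge|t|/(t_0+1)-C$ everywhere. For $\epsilon W\ge2$ we obtain the integrable bound
\be
e^{-F}\le C\,e^{-|t|/(t_0+1)}\,(1+\epsilon|v|^2/2)^{-2}.
\ee
By dominated convergence, $WM$ has a finite positive limit. After the Gaussian integration in $v$,
\be
WD\to\frac{2\pi}s\,e^{4s\re(\bar U_+U_-)}\,I,\qquad
I=\int dt\ e^{-\nu t-s(Q_+e^{-2t}+Q_-e^{2t})}\prod_{a\in S}\Big(e^t+e^{-t}\frac{|u_a|^2}{w_a}\Big)^{-\Delta_a},
\ee
where $Q_\pm=V_\pm-2|U_\pm|^2$. By \eqref{cs}, $Q_\pm>0$ if $A_\pm$ has at least two elements, and $Q_\pm=0$ otherwise. As $W\rho=|WD|^2/(WM)$, it remains to show that $I\neq0$ on an open set.

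\emph{Non-vanishing.} Apart from $e^{-\nu t}$ and a nonzero constant, the integrand of $I$ is a product of translates $f_i(t-t_i)$ of the following functions. We list them with their transforms $\int dt\,e^{-\nu_it}f_i(t)$ and the strips where these converge absolutely:
\be
\begin{array}{lll}
\exp(-se^{-2t}),\qquad&\frac12\Gamma(\nu_i/2)\,s^{-\nu_i/2},&\re\nu_i>0,\\[1mm]
\exp(-se^{2t}),&\frac12\Gamma(-\nu_i/2)\,s^{\nu_i/2},&\re\nu_i<0,\\[1mm]
(2\cosh t)^{-\Delta_a},&\frac12B\big(\frac{\Delta_a+\nu_i}2,\frac{\Delta_a-\nu_i}2\big),\qquad&|\re\nu_i|<w_a .
\end{array}
\ee
The first is present when $A_+\ne\{1\}$, the second when $A_-\ne\{2\}$, and the third once for each $a\in S$. There is at least one factor, because $N\ge3$. The shifts $t_i$ take arbitrary independent real values as the $u_a$ are rescaled.

By \eqref{slopes}, $\nu$ lies in the sum of the strips, so we can write $\nu=\sum_i\nu_i$ with each $\nu_i$ in its own strip. Then $I$ is a nowhere vanishing factor times
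\be
\int dt\,\prod_i g_i(t-t_i),\qquad g_i(t)=e^{-\nu_it}f_i(t).
\ee
The $g_i$ are bounded, continuous and integrable, so this expression is continuous in the $t_i$. Its integral over all the $t_i$ but one is the product of the transforms above, none of which vanishes. Hence $I\ne0$ on a nonempty open set. \done

When $j_1=\sum_{a\ge2}j_a$, the only component of $\phi$ has $m_a=-j_a$, and case (B) applies. Lemma 3 then shows that the exponent $-1$ in \eqref{bounds} is attained. This completes the proof of Theorem 2.

\section{Lorentz invariance}

We can now remove the normals. Let $\Gamma$ be a graph with $L$ links, all of whose nodes are at least trivalent. Its $SU(2)$ Hilbert space ${\cal H}_\Gamma$ is the sum, over the spins $j=(j_l)$, of the tensor products of the intertwiner spaces of the nodes. Write $\psi=\sum_j\psi_j$. The series is a distribution on $SU(2)^L$ precisely when $\|\psi_j\|$ grows at most polynomially.

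The lift $\tilde\psi_j\in\cal K$ of \cite{DL,RS} replaces the Wigner matrix on each link by $Y^\dagger U(g_l)Y$. For general normals it is $\tilde\psi_j(\Lambda_{s_l}^{-1}g_l\Lambda_{t_l})$, where $s_l$ and $t_l$ are the ends of $l$ and $\Lambda_n$ is the boost to the normal $x_n$. By $SU(2)$ invariance, integrating over $x_n$ is the same as integrating $\Lambda_n$ over $\slc$. For a test function $\varphi\in C_c^\infty(\slc^L)$ we therefore set
\be\label{hat}
\hat\psi(\varphi)=\sum_j\int\prod_nd\Lambda_n\left[\int\prod_ldg_l\ \varphi(g_l)\,\tilde\psi_j(\Lambda_{s_l}^{-1}g_l\Lambda_{t_l})\right].
\ee
Each term is a noncompact spin network \cite{FL}, with the invariant tensor $\eta P_n$ at the node $n$. Declare different spins orthogonal, and use the invariant scalar product \eqref{gram} at each node. This gives
\be\label{prod}
(\hat\psi',\hat\psi)=\langle\psi',T_\Gamma\psi\rangle,\qquad T_\Gamma=\bigoplus_j\bigotimes_nT_n .
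\ee

\begin{theorem}
(i) For every gauge-invariant distribution $\psi$ on $SU(2)^L$, equation \eqref{hat} defines a distribution $\hat\psi$ on $\slc^L$. It is invariant under all local Lorentz transformations $g_l\mapsto\Lambda_{s_l}g_l\Lambda_{t_l}^{-1}$, and the map $\psi\mapsto\hat\psi$ is injective.

(ii) The $\hat\psi$ of finite norm \eqref{prod} form a Hilbert space $\hat{\cal K}$. The map
\be
{\cal V}:\ \psi\mapsto\widehat{T_\Gamma^{-1/2}\psi}
\ee
is unitary from ${\cal H}_\Gamma$ onto $\hat{\cal K}$, and preserves the spins.
\end{theorem}

\emph{Proof.} Attach the representation $(p(j_l),j_l)$ to both ends of each link, using its equivalence with its conjugate. For a spin network with intertwiners $P_n$, the bracket in \eqref{hat} is
\be
\Big(\prod_l\sqrt{2j_l+1}\Big)\,\Big\langle K_{\varphi,j},\,\bigotimes_nU(\Lambda_n)YP_n\Big\rangle .
\ee
Here $K_{\varphi,j}$ is the tensor that represents contraction with the operator $\int\prod_l dg_l\,\varphi\,\bigotimes_lU(g_l)$.

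The norm of this operator is at most $\|\varphi\|_{L_1}$. Applying the $SU(2)$ Casimir to any end of a link amounts to differentiating $\varphi$. Hence the components of $K_{\varphi,j}$ with given $SU(2)$ spins decay faster than any power of those spins, uniformly in $j$. The spins that occur on the link $l$ are at least $j_l$, and a unit vector of spin $k$ is a function bounded by $\sqrt{2k+1}$. Therefore, for every $r$,
\be
\|K_{\varphi,j}\|_\infty\le C_r(\varphi)\prod_l(1+j_l)^{-r},
\ee
where $C_r(\varphi)$ is a finite sum of $L_1$ norms of derivatives of $\varphi$. By \eqref{L1}, the $\Lambda_n$ integrals converge absolutely and cost only a polynomial in the spins. The dimensions of the intertwiner spaces also grow polynomially. So \eqref{hat} converges and is continuous in $\varphi$. It is invariant because the Haar measure is.

Let $\psi\ne0$, and choose $j$ of least total spin with $\psi_j\ne0$. Consider test functions that carry spin $j_l$ under both the left and the right action of $SU(2)$ on each link. For these, $K_{\varphi,j'}=0$ unless $j'_l\le j_l$ for all $l$. Thus only $\psi_j$ contributes to \eqref{hat}, and $K_{\varphi,j}$ lies in the range of $Y$.

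Every tensor in the range of $Y$ arises in this way. Indeed, the matrix elements of $\bigotimes_lY^\dagger U(g_l)Y$ are linearly independent functions, since their restrictions to $SU(2)^L$ are. Their integrals against $\varphi$ can therefore be prescribed, and projecting $\varphi$ onto the spins $j_l$ does not change them. Choosing $K_{\varphi,j}$ proportional to $Y\psi_j$, we obtain
\be
\hat\psi(\varphi)=\langle\psi_j,T_\Gamma\psi_j\rangle>0
\ee
by Theorem 1. This proves (i), and shows that \eqref{prod} is well defined.

By Theorem 2, the norm of $T_\Gamma^{-1/2}$ on the sector $j$ is at most $C\prod_nW_n^{3/4}$. So $T_\Gamma^{-1/2}\psi$ is a distribution for every $\psi\in{\cal H}_\Gamma$, and $\cal V$ is defined. It is isometric by \eqref{prod}. It is onto because $\hat\psi$ has finite norm exactly when $T_\Gamma^{1/2}\psi\in{\cal H}_\Gamma$. In particular $\hat{\cal K}$ is complete. \done

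Part (i) holds for any degree. Part (ii) is where the uniform lower bound is needed: it guarantees that completing in the invariant norm produces nothing worse than distributions of the holonomies.

\section{Transition amplitudes}

Let $\cal C$ be a two-complex with boundary $\Gamma$. Assume that its vertex graphs cannot be disconnected by cutting two links. Drop one redundant integration at each vertex, and cut off the spins. The EPRL amplitude is then finite \cite{Kaminski}, and it defines a vector $Z_{\cal C}\in{\cal H}_\Gamma$. Rovelli and Speziale identify its covariant form $\tilde Z_{{\cal C},x_n}$ with the lift of $Z_{\cal C}$. It is independent of the bulk normals but depends on those of the boundary \cite{RS}.

Theorem 3 removes this last dependence. The distribution
\be
\hat Z_{\cal C}=\int\prod_ndx_n\ \tilde Z_{{\cal C},x_n}
\ee
contains no normal, is invariant under local Lorentz transformations of the boundary, and determines $Z_{\cal C}$ uniquely. The same holds without the cutoff whenever the sum over spins defines a distribution on $SU(2)^L$. For $Z_{\cal C},\psi\in{\cal H}_\Gamma$, the amplitude of the boundary state $\psi$ is
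\be
\langle Z_{\cal C},\psi\rangle=({\cal V}Z_{\cal C},{\cal V}\psi),
\ee
a scalar product of two Lorentz-invariant states.

There is also a consequence for the bulk. In Euclidean signature, Ref.~\cite{KKL2} proposed summing over a basis of EPRL intertwiners that is orthonormal in their own scalar product. This inserts the inverse Gram matrix on each edge. Theorem 1 shows that the corresponding Lorentzian edge weight $T^{-1}$ exists on every edge with at least three faces, and Theorem 2 bounds its norm by $c^{-1}W^{3/2}$.

\section{Conclusion}

The time normals of the covariant formalism of \cite{RS} can be eliminated. Integrating over them annihilates no intertwiner (Theorem 1), and changes norms only by powers of the total spin, with optimal exponents (Theorem 2). The $SU(2)$ states on a graph are thereby represented by locally Lorentz-invariant states, with a positive invariant scalar product (Theorem 3).

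The factorization \eqref{fact} also shows where the $SU(2)$ data sit in an invariant state. The ratio of two EPRL intertwiners with the same spins is $P/P'$, a rational function of the cross-ratios of $N$ points on the sphere. It does not depend on $\gamma$. The holomorphic description of quantum polyhedra in \cite{FKL} is thus contained unchanged in the Lorentzian tensors.

We have worked on a fixed graph with a spacelike boundary, and have excluded nodes of valence less than three, for which \eqref{L1} fails. The constants in \eqref{bounds} may depend on the valence. The lower one is obtained by compactness, and only its asymptotic value is explicit. The results do not address the convergence of the sums over spins, or the refinement of the two-complex.

\begin{thebibliography}{99}
\bibitem{Livine} E.~R.~Livine, ``Projected spin networks for Lorentz connection: Linking spin foams and loop gravity,'' arXiv:gr-qc/0207084.
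\bibitem{AL} S.~Alexandrov and E.~R.~Livine, ``SU(2) loop quantum gravity seen from covariant theory,'' arXiv:gr-qc/0209105.
\bibitem{DL} M.~Dupuis and E.~R.~Livine, ``Lifting SU(2) spin networks to projected spin networks,'' arXiv:1008.4093.
\bibitem{RS} C.~Rovelli and S.~Speziale, ``Lorentz covariance of loop quantum gravity,'' arXiv:1012.1739.
\bibitem{EPRL} J.~Engle, E.~Livine, R.~Pereira and C.~Rovelli, ``LQG vertex with finite Immirzi parameter,'' arXiv:0711.0146.
\bibitem{Barrett} J.~W.~Barrett, R.~J.~Dowdall, W.~J.~Fairbairn, F.~Hellmann and R.~Pereira, ``Lorentzian spin foam amplitudes: graphical calculus and asymptotics,'' arXiv:0907.2440.
\bibitem{KKL1} W.~Kami\'nski, M.~Kisielowski and J.~Lewandowski, ``Spin-foams for all loop quantum gravity,'' arXiv:0909.0939.
\bibitem{KKL2} W.~Kami\'nski, M.~Kisielowski and J.~Lewandowski, ``The EPRL intertwiners and corrected partition function,'' arXiv:0912.0540.
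\bibitem{KKL3} W.~Kami\'nski, M.~Kisielowski and J.~Lewandowski, ``The kernel and the injectivity of the EPRL map,'' arXiv:1109.5023.
\bibitem{Kaminski} W.~Kami\'nski, ``All 3-edge-connected relativistic BC and EPRL spin-networks are integrable,'' arXiv:1010.5384.
\bibitem{Boosting} S.~Speziale, ``Boosting Wigner's $nj$-symbols,'' arXiv:1609.01632.
\bibitem{Puchta} J.~Puchta, ``Asymptotic of Lorentzian polyhedra propagator,'' arXiv:1307.4747.
\bibitem{DFMS} P.~Don\`a, M.~Fanizza, P.~Martin-Dussaud and S.~Speziale, ``Asymptotics of $\slc$ coherent invariant tensors,'' arXiv:2011.13909.
\bibitem{FKL} L.~Freidel, K.~Krasnov and E.~R.~Livine, ``Holomorphic factorization for a quantum tetrahedron,'' arXiv:0905.3627.
\bibitem{ALMMT} A.~Ashtekar, J.~Lewandowski, D.~Marolf, J.~Mour\~ao and T.~Thiemann, ``Quantization of diffeomorphism invariant theories of connections with local degrees of freedom,'' arXiv:gr-qc/9504018.
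\bibitem{Ruhl} W.~R\"uhl, \emph{The Lorentz Group and Harmonic Analysis} (Benjamin, New York, 1970).
\bibitem{FMMR} D.~Z.~Freedman, S.~D.~Mathur, A.~Matusis and L.~Rastelli, ``Correlation functions in the CFT$_d$/AdS$_{d+1}$ correspondence,'' arXiv:hep-th/9804058.
\bibitem{LS} E.~R.~Livine and S.~Speziale, ``A new spinfoam vertex for quantum gravity,'' arXiv:0705.0674.
\bibitem{FL} L.~Freidel and E.~R.~Livine, ``Spin networks for non-compact groups,'' arXiv:hep-th/0205268.
\end{thebibliography}

\end{document}
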